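\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Qs}{\{0,1\}^s}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\str}{\mathrm{str}}
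\newcommand{\uni}{\mathrm{uni}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\bs}{\mathrm{bs}}

\begin{document}

\title[Multidimensional automatic sequences]{Gowers norms and box norms for multidimensional automatic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an automatic sequence in any number of variables, with an integer or a matrix as its base, is the sum of a structured sequence and a sequence whose Gowers norms of all orders decay polynomially. This was previously known in one variable. We also prove a decomposition of this kind for box norms along arbitrary rational directions, where the obstructions to uniformity turn out to be exact solutions of a difference equation over a finite group.

It follows that automatic sets have many popular differences for every non-degenerate matrix pattern, whatever its length.
\end{abstract}

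\maketitle

\section{Introduction}

A sequence indexed by $\NN_0^d$ is $k$-automatic if a finite automaton can compute its terms by reading the base $k$ expansions of the $d$ indices in parallel. Familiar examples with $d=2$ are
\[
 \binom{x+y}{x} \bmod p, \qquad (-1)^{\sum_i x_iy_i}, \qquad \operatorname{sgn}(x-y),
\]
where $p$ is prime and $x_i,y_i$ are the binary digits of $x,y$. By a theorem of Salon \cite{Salon}, the coefficients of any algebraic power series in $d$ variables over a finite field form such a sequence. General background can be found in \cite{AS}.

In one variable, it is well understood how far an automatic sequence can be from uniform. Konieczny \cite{Kon} showed that the Thue--Morse and Rudin--Shapiro sequences satisfy
\begin{equation}\label{eq:decay-1d}
 \norm{f}_{U^s[N]} \ll N^{-c(s)} \qquad \text{for all } s\in\NN,
\end{equation}
with $c(s)>0$, and Fan and Konieczny \cite{FK} studied the same question for $q$-multiplicative sequences. The definitive result is due to Byszewski, Konieczny and M\"ullner \cite{BKM}. Every automatic sequence on $\NN_0$ is the sum of a sequence satisfying \eqref{eq:decay-1d} and a sequence which is sensitive only to a residue class, to the leading digits and to the terminal digits. Estimates of this type are an ingredient of Spiegelhofer's theorem on the level of distribution of the Thue--Morse sequence \cite{Spi}, and of the work of Konieczny and M\"ullner on arithmetical subword complexity \cite{KM}.

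In several variables there is a developed spectral theory \cite{Frank,Bartlett}, and there are exponential sum estimates for digital functions in number fields \cite{DH}. We know of no structure theorem of higher order. Nor can one be read off from the case $d=1$ by the obvious encodings: interleaving the digits of $x$ and $y$ does not respect addition, while $(x,y)\mapsto x+Ny$ does not respect automaticity. Our purpose is to prove such a theorem in every dimension.

We allow the base to be a matrix. Let $Q$ be an integer $d\times d$ matrix with all eigenvalues of modulus greater than $1$, and let $D\ni 0$ be a set of representatives of $\ZZ^d/Q\ZZ^d$, called digits. For a word $w=w_0w_1\dots w_{L-1}$ over $D$, written with the \emph{least} significant digit first, put $[w]=\sum_i Q^iw_i$. We call $(Q,D)$ a \emph{number system} if the set $T$ of all values $[w]$ contains a translate of every finite subset of $\ZZ^d$. The usual base $k$ has $T=\NN_0^d$. The base $-k$ has $T=\ZZ^d$, and so does any canonical number system in a number ring, such as the base $-1+i$ in $\ZZ[i]$ (see \cite{KS}).

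A sequence $f$ on $T$ is \emph{automatic} if $f([w])$ is computed from $w$ by a finite automaton. Grouping the digits into blocks of length $r$ gives a number system with base $Q^r$, which we call a \emph{power} of $(Q,D)$. It has the same set $T$ and the same automatic sequences. Following \cite{BKM}, we call an automatic sequence $f$ \emph{forward synchronising} if there is a word $z$ such that $f([wzw'])$ does not depend on $w'$, and \emph{backward synchronising} if there is a word $z$ such that $f([wzw'])$ does not depend on $w$. For instance, $\operatorname{sgn}(x-y)$ is backward synchronising.

\begin{definition}
A \emph{box of side $N$} is a translate of $[N]^d$ in $\ZZ^d$. Let $\bH=(H_1,\dots,H_s)$ be a tuple of subgroups of $\ZZ^d$. For a box $B$ and $f\colon B\to\CC$, the \emph{box norm} of $f$ along $\bH$ is given by
\begin{equation}\label{eq:def-norm}
 \norm{f}_{U^{\bH}(B)}^{2^s} = \EE_{n,\bh}\ \prod_{\omega\in\Qs} \mathcal{C}^{\abs{\omega}} f(n+\omega\cdot\bh).
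\end{equation}
Here $\mathcal C$ is complex conjugation, and the average runs over those $n\in\ZZ^d$ and $\bh\in H_1\times\dots\times H_s$ for which all the points $n+\omega\cdot\bh$ lie in $B$. If every $H_i$ is $\ZZ^d$, this is the \emph{Gowers norm} $\norm{f}_{U^s(B)}$.
\end{definition}

\begin{alphatheorem}\label{thm:A}
Let $f\colon T\to\CC$ be automatic in a number system $(Q,D)$. After passing to a power of the number system, we can write $f=f_\str+f_\uni$ with both terms automatic, so that the following hold.
\begin{enumerate}
\item There are $m\in\NN$, a forward synchronising sequence $f_\fs$, a backward synchronising sequence $f_\bs$ and a map $F$ such that
\[
 f_\str(n)=F\big(f_\fs(n),\ n\bmod m\ZZ^d,\ f_\bs(n)\big)\qquad (n\in T).
\]
\item For each $s\in\NN$ there is $c>0$ such that $\norm{f_\uni}_{U^s(B)}\ll N^{-c}$, uniformly over all boxes $B\subset T$ of side $N$.
\end{enumerate}
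If $Q$ is a scalar, then $m$ can be taken coprime to it. If $f$ takes values in $[0,1]$, then so does $f_\str$.
\end{alphatheorem}

For $d=1$ and the usual base $k$ this recovers the main theorem of \cite{BKM}, which our proof does not use. As a first consequence, uniformity of all orders can be tested on residue classes. The example $\operatorname{sgn}(x-y)$ shows that the sub-boxes in the hypothesis are needed.

\begin{corollary}\label{cor:criterion}
Let $f\colon\NN_0^d\to\CC$ be $k$-automatic. Suppose that for every $q\in\NN$ and $a\in\ZZ^d$ we have
\[
 \sum_{n\in B\cap(a+q\ZZ^d)} f(n)=o(N^d)\qquad\text{as } N\to\infty,
\]
uniformly over boxes $B\subset[N]^d$. Then for each $s\in\NN$ there is $c>0$ such that $\norm{f}_{U^s([N]^d)}\ll N^{-c}$.
\end{corollary}

The second consequence concerns patterns $n+A_1h,\dots,n+A_lh$, where the $A_i$ are matrices. These include the images of any finite subset of $\ZZ[i]$ under the similarities $x\mapsto n+hx$.

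\begin{corollary}\label{cor:popular}
Let $S\subset\NN_0^d$ be a $k$-automatic set, let $l\ge2$, and let $A_1,\dots,A_l$ be integer $d\times d$ matrices with $\det(A_i-A_j)\neq0$ for $i\ne j$. There is a constant $C$ such that for all $N\in\NN$ and $0<\varepsilon\le1/2$, at least $\varepsilon^CN^d$ vectors $h\in[N]^d$ satisfy
\[
 \abs{\left\{n\in\ZZ^d \ \middle|\ n+A_ih\in S\cap[N]^d \text{ for all } i\right\}}\ \ge\ (\alpha^l-\varepsilon)N^d,
\]
where $\alpha=|S\cap[N]^d|/N^d$.
\end{corollary}

The case of arithmetic progressions in $\NN_0$ is proved in \cite{BKM}. For arbitrary sets the statement is false for progressions of length five \cite{BHK}, and its finite field analogue fails for certain matrix patterns with four points \cite{BSST}.

When $d\ge2$, the Gowers norms do not control all patterns of interest. If $t$ is the $\pm1$-valued Thue--Morse sequence, then $t(x)t(y)$ is Gowers uniform of every order, but its box norm along the two axes equals $1$. It is the box norms that control corners and the other configurations in the multidimensional Szemer\'edi theorem \cite{Host}. Polynomial configurations lead to box norms in which each direction is repeated many times \cite{KKL}. Our second theorem deals with all of these norms and shows that repetition creates no obstructions of higher order.

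A subgroup $H\le\ZZ^d$ is \emph{primitive} if $\ZZ^d/H$ is torsion-free. For a sequence $b$ with values in a group we write $\partial_hb(n)=b(n)^{-1}b(n+h)$. We work on all of $\ZZ^d$. This loses nothing, because a $k$-automatic sequence on $\NN_0^d$, extended by zero, is automatic in base $-k$.

\begin{alphatheorem}\label{thm:B}
Let $f\colon\ZZ^d\to\CC$ be automatic in a number system with scalar base and $T=\ZZ^d$, and let $H_1,\dots,H_r$ be primitive subgroups of $\ZZ^d$. After passing to a power of the number system, we can write $f=f_\str+f_\uni$ with both terms automatic, so that the following hold.
\begin{enumerate}
\item We have $f_\str(n)=F\big(f_\fs(n),b(n),f_\bs(n)\big)$, where $f_\fs$ and $f_\bs$ are forward and backward synchronising, and $b$ is an automatic sequence with values in a finite group which, for some $m\in\NN$, satisfies
\begin{equation}\label{eq:pde}
 \partial_{h_r}\cdots\partial_{h_1}b=1\qquad\text{for all } h_1\in mH_1,\ \dots,\ h_r\in mH_r.
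\end{equation}
\item For every tuple $\bH$ with entries among $H_1,\dots,H_r$, repetitions allowed, there is $c>0$ such that $\norm{f_\uni}_{U^{\bH}(B)}\ll N^{-c}$, uniformly over all boxes $B$ of side $N$.
\item If the sum $H_1+\dots+H_r$ is direct, then $b(n)$ is a function of $b_1(n),\dots,b_r(n)$, where each $b_i$ is automatic and invariant under translation by $mH_i$.
\end{enumerate}
\end{alphatheorem}

Three ideas in the proofs come from earlier work. In \cite{Kon}, a cube is read digit by digit as a walk on a finite set of carries, and cancellation comes from a closed walk which reverses a sign. The reduction of an automaton to a synchronising part and a finite group is due to M\"ullner \cite{Mul}. The groups formed by the values on cubes, and the idea of averaging over the elements which can be placed at a single vertex, are central to \cite{BKM} and have their origin in the work of Host and Kra \cite{HK}.

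What allows us to treat all dimensions, bases and directions is that we never compute these groups. We factor out whichever elements can be placed at a single vertex. In the quotient, each vertex of a cube is determined by the others, and this alone forces periodicity (Lemma \ref{lem:rigid}).

\subsection*{Notation}
We put $\NN_0=\NN\cup\{0\}$ and $[N]=\{0,1,\dots,N-1\}$. For $\omega\in\Qs$ we write $\abs\omega=\sum_i\omega_i$ and $\omega\cdot\bh=\sum_i\omega_ih_i$, and $\one$ denotes the vertex $(1,\dots,1)$. Constants implied by $\ll$ and $O(\cdot)$ may depend on the number system, the sequence, and the norm or pattern in question, but never on $N$, $B$ or $\varepsilon$.

Every $n\in\ZZ^d$ is congruent modulo $Q^L\ZZ^d$ to $[w]$ for a unique $w\in D^L$, and we call $w_i$ the digit of $n$ in position $i$. An element of $T$ has a unique expansion, up to zeros at the end.

\section{Gowers norms}\label{sec:gowers}

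In this section we prove Theorem \ref{thm:A} and its corollaries. The main estimate, Proposition \ref{prop:decay}, is stated for box norms so that it can be used again in Section \ref{sec:box}. Fix a number system $(Q,D)$ and an automatic sequence $f\colon T\to\CC$. We begin by putting the automaton into a convenient form.

\begin{lemma}\label{lem:normal}
After passing to a power of the number system, there are a finite monoid $M$, a surjective morphism $\pi\colon D^*\to M$, a map $\varphi\colon M\to\CC$ and a digit $z\neq0$ such that:
\begin{enumerate}
\item $f([w])=\varphi(\pi(w))$ for every word $w$;
\item $e:=\pi(z)$ is idempotent, and $\pi(0)e=e\pi(0)=e$;
\item $G:=eMe$ is a group with identity $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an automaton computing $f$, with set of states $X$. Let $\pi(w)$ be the map $X\to X$ induced by $w$, acting on the right, and let $M=\pi(D^*)$. This gives (1). Every element of $M$ has an idempotent power, so after passing to a power of the number system we may assume that $\pi(0)$ is idempotent.

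Choose a word $y$ for which the image of $\pi(y)$ is as small as possible, and a digit $x\ne0$. Let $z$ be a power of the word $0yx0$ such that $e=\pi(z)$ is idempotent. Then $\pi(0)e=e\pi(0)=e$. If $g\in eMe$, then $Xg\subset Xe$, and equality holds by minimality. As $g=eg$, the map $g$ permutes $Xe$ and is determined by this permutation. Hence a power of $g$ equals $e$, and $eMe$ is a group.

Finally, pass to the power of the number system in which $z$ is a single digit. This leaves $\pi(0)$ unchanged and replaces $M$ by a submonoid containing $e$. The new $eMe$ is a subsemigroup of a finite group, so it is again a group.
\end{proof}

We keep this notation from now on. Define $\gamma\colon T\to G$ by $\gamma([w])=e\pi(w)e$. By Lemma \ref{lem:normal}, $\gamma$ is well defined, automatic and surjective. It satisfies
\begin{equation}\label{eq:gamma}
 \gamma(Qn)=\gamma(n),\qquad \gamma\big(n+Q^Lz+Q^{L+1}n'\big)=\gamma(n)\gamma(n')
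\end{equation}
for all $n,n'\in T$, provided that $n$ has an expansion of length $L$.

Call $n\in T$ \emph{marked} if its shortest expansion $w$ contains the digit $z$. In that case $w=w'vw''$, where $v$ begins and ends with $z$, and $w',w''$ do not contain $z$. We have $\pi(v)\in G$ and $\gamma(n)=\gamma([w'])\pi(v)\gamma([w''])$. Therefore
\begin{equation}\label{eq:factor}
 f(n)=\varphi\big(\lambda(n)\gamma(n)\rho(n)\big),
\end{equation}
where $\lambda(n)=\pi(w')\gamma([w'])^{-1}$ and $\rho(n)=\gamma([w''])^{-1}\pi(w'')$.

Put $f_\fs(n)=(1,\lambda(n))$ and $f_\bs(n)=(1,\rho(n))$ if $n$ is marked, and $f_\fs(n)=f_\bs(n)=(0,\pi(w))$ otherwise. These sequences are automatic, and they are respectively forward and backward synchronising, with synchronising word $z$.

For a normal subgroup $K$ of $G$, define
\begin{equation}\label{eq:fK}
 f_K(n)=\begin{cases}
 \displaystyle\EE_{g\in K}\varphi\big(\lambda(n)\gamma(n)g\rho(n)\big)&\text{if $n$ is marked,}\\
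 f(n)&\text{otherwise.}
 \end{cases}
\end{equation}
Then $f_K(n)$ is a function of $f_\fs(n)$, $\gamma(n)K$ and $f_\bs(n)$, so $f_K$ is automatic. The structured part of $f$ will be $f_K$ for a subgroup $K$ supplied by the next lemma.

\begin{lemma}\label{lem:rigid}
Let $\Gamma$ be a finite group and let $s\ge1$. Let $\cG$ be a subgroup of $\Gamma^{\Qs}$ which contains the constant tuples and is invariant under the reflections $\omega_i\mapsto1-\omega_i$. Write $g^{[\omega]}$ for the tuple with $g$ at the vertex $\omega$ and the identity elsewhere, and put
\[
 K=\{g\in\Gamma\mid g^{[\one]}\in\cG\}.
\]
Then $K$ is a normal subgroup of $\Gamma$. Moreover, there is $m\in\NN$ with the following property: if $x_0,\dots,x_{m+s-1}\in\Gamma$ and $(x_{j+\abs\omega})_{\omega}\in\cG$ for all $0\le j<m$, then $x_mK=x_0K$.
\end{lemma}

\begin{proof}
Clearly $K$ is a subgroup, and conjugation by constant tuples shows that it is normal. By reflection invariance, for every vertex $\omega$ we have $g^{[\omega]}\in\cG$ if and only if $g\in K$. In particular $K^{\Qs}\subset\cG$.

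Suppose that $x,y\in\cG$ agree modulo $K$ at every vertex other than $\omega$. Multiplying $x^{-1}y$ by a suitable element of $K^{\Qs}$, we find that $(x_\omega^{-1}y_\omega)^{[\omega]}\in\cG$. Hence $x$ and $y$ agree modulo $K$ at $\omega$ as well.

Now consider all $(x_0,\dots,x_s)\in\Gamma^{s+1}$ with $(x_{\abs\omega})_\omega\in\cG$. Each of $x_0$ and $x_s$ occupies a single vertex. By the previous paragraph, the rule
\[
 (x_0K,\dots,x_{s-1}K)\mapsto(x_1K,\dots,x_sK)
\]
is therefore a well-defined injection from a subset of $(\Gamma/K)^s$ to $(\Gamma/K)^s$. Extend it to a permutation of $(\Gamma/K)^s$, and let $m$ be the order of that permutation.
\end{proof}

Let $\bH=(H_1,\dots,H_s)$ be a tuple of subgroups of $\ZZ^d$ with $QH_i\subset H_i$. By a \emph{cube} we mean an element of the group
\[
 \cP(\bH)=\left\{(n+\omega\cdot\bh)_{\omega\in\Qs}\ \middle|\ n\in\ZZ^d,\ \bh\in H_1\times\dots\times H_s\right\}.
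\]
For a cube $p$ with all vertices in $T$, put $\gamma(p)=(\gamma(p_\omega))_\omega$. Let $\cG(\bH)$ be the set of all tuples so obtained.

\begin{lemma}\label{lem:group}
The set $\cG(\bH)$ is a subgroup of $G^{\Qs}$. It contains the constant tuples and is invariant under reflections.
\end{lemma}

\begin{proof}
If $p,p'$ are cubes in $T$ and $L$ is large, then $p+Q^Lz+Q^{L+1}p'$ is a cube in $T$. By \eqref{eq:gamma}, its image under $\gamma$ is $\gamma(p)\gamma(p')$. Thus $\cG(\bH)$ is a subsemigroup of a finite group. It contains the constants because $\gamma$ is surjective, and it is invariant under reflections because $\cP(\bH)$ is.
\end{proof}

We denote by $K(\bH)$ the normal subgroup of $G$ which Lemma \ref{lem:rigid} attaches to $\cG(\bH)$. It does not depend on the order of the $H_i$. Restricting a cube to the face $\omega_{s+1}=1$ shows that
\begin{equation}\label{eq:monotone}
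 K(H_1,\dots,H_s,H_{s+1})\subset K(H_1,\dots,H_s).
\end{equation}

\begin{proposition}\label{prop:decay}
Suppose that each $H_i$ is primitive and satisfies $QH_i\subset H_i$. Let $K\subset K(\bH)$ be a normal subgroup of $G$. Then there is $c>0$ such that
\[
 \norm{f-f_K}_{U^{\bH}(B)}\ll N^{-c}
\]
for all boxes $B\subset T$ of side $N$.
\end{proposition}

\begin{proof}
Write $\cP=\cP(\bH)$ and let $\nu$ be the rank of $\cP$. Since the $H_i$ are primitive, $\cP$ is the set of integer points of its rational span $V$. Also $QV=V$.

For each $g\in K$ choose a cube in $T$ whose image under $\gamma$ is $g^{[\one]}$. Expand all vertices of all these cubes to a common length, and attach the digit $z$ at both ends of every expansion. We obtain tuples $u^g=(u^g_\omega)_\omega$ of words of a common length $t$. Each of these words begins and ends with $z$, and
\begin{equation}\label{eq:blocks}
 [u^g]\in\cP,\qquad \pi(u^g_\one)=g,\qquad \pi(u^g_\omega)=e\quad(\omega\ne\one).
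\end{equation}
We say that a cube $p$ \emph{has the block $u^g$ at $j$} if $t\mid j$ and, for each $\omega$, the digits of $p_\omega$ in positions $j,\dots,j+t-1$ spell $u^g_\omega$.

\smallskip
\emph{Step 1: a block can follow any initial digits.}
We claim that there is a positive multiple $R$ of $t$ with the following property. For every $p\in\cP$ and every multiple $j\ge0$ of $t$, some $p'\in p+Q^j\cP$ has the block $u^e$ at $j+R-t$.

Write $p=[w]+Q^jx$, where $w$ is a tuple of words of length $j$ and $x\in(\ZZ^d)^{\Qs}$. Then $x\equiv-Q^{-j}[w]\pmod V$. As $Q$ is expanding, $Q^{-j}[w]$ is bounded independently of $j$ and $w$. Hence the class of $x$ in the lattice $(\ZZ^d)^{\Qs}/\cP$ belongs to a fixed finite set.

Each of these classes has a representative with all entries in $T$, because $\cP$ contains the constant tuples and $T$ contains a translate of every finite set. Fix such representatives, and choose $R$ so that all their entries have expansions of length $R-t$. If $y$ is the representative of the class of $x$, then
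\[
 p'=[w]+Q^j\big(y+Q^{R-t}[u^e]\big)
\]
is as required.

\smallskip
\emph{Step 2: almost every cube has a block.}
We may assume that $N$ is large. Let $J$ be the largest multiple of $R$ with $\norm Q^J\le N^{1/2}$, where $\norm Q$ is the operator norm. Then $J\gg\log N$. Call a cube \emph{good} if it has one of the blocks $u^g$ at some $j<J$, and \emph{bad} otherwise. This depends only on the class of the cube modulo $Q^J\cP$.

Pick such a class uniformly at random, and let $j<J$ be a multiple of $R$. Conditionally on the class modulo $Q^j\cP$, Step 1 shows that the block $u^e$ appears at $j+R-t$ with probability at least $\delta=[\cP:Q^R\cP]^{-1}$. The proportion of bad classes is therefore at most $(1-\delta)^{J/R}\ll N^{-c_1}$, for some $c_1>0$.

Let $\cP_B$ be the set of cubes with all vertices in $B$. It has diameter $O(N)$, and $\abs{\cP_B}\gg N^\nu$. The subgroup $Q^J\cP$ has a set of coset representatives in $\cP$ of diameter $O(N^{1/2})$, so each class meets $\cP_B$ in $O(N^\nu/[\cP:Q^J\cP])$ points. Consequently $\cP_B$ contains $O(N^{\nu-c_1})$ bad cubes.

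\smallskip
\emph{Step 3: good cubes cancel.}
Take a good cube in $T$ and the least $j$ at which it has a block. Replace that block by each of the $u^g$, $g\in K$, in turn. Since $[u^g]\in\cP$, this gives $\abs K$ distinct good cubes $p^g$ in $T$, all with the same least $j$. In this way the good cubes in $T$ are partitioned into families of size $\abs K$.

Fix a family and a vertex $\omega$. The shortest expansion of $p^g_\omega$ has the form $v\,u^g_\omega\,v'$, with $v$ and $v'$ independent of $g$. Because $u^g_\omega$ begins and ends with $z$, the point $p^g_\omega$ is marked, the elements $\lambda(p^g_\omega)$ and $\rho(p^g_\omega)$ do not depend on $g$, and
\[
 \gamma(p^g_\omega)=\gamma([v])\,\pi(u^g_\omega)\,\gamma([v']).
\]
If $\omega\ne\one$, it follows from \eqref{eq:blocks} that $(f-f_K)(p^g_\omega)$ does not depend on $g$. If $\omega=\one$, then $\gamma(p^g_\one)$ runs exactly once through a coset of $K$. By \eqref{eq:factor} and \eqref{eq:fK}, this gives $\sum_g(f-f_K)(p^g_\one)=0$. Hence
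\[
 \sum_{g\in K}\ \prod_{\omega\in\Qs}\mathcal C^{\abs\omega}(f-f_K)(p^g_\omega)=0.
\]

It remains to account for the families which meet $\cP_B$ without being contained in it. Two cubes in one family differ by $O(\norm Q^J)=O(N^{1/2})$. So a cube of $\cP_B$ which belongs to such a family has a vertex within $O(N^{1/2})$ of the boundary of $B$, and there are $O(N^{\nu-1/2})$ such cubes. Altogether, the average \eqref{eq:def-norm} for $f-f_K$ is $O(N^{-c_1}+N^{-1/2})$.
\end{proof}

Let $K_s$ denote the group $K(\ZZ^d,\dots,\ZZ^d)$, with $s$ entries.

\begin{proposition}\label{prop:periodic}
For each $s\in\NN$ there is $m\in\NN$ such that $\gamma(n)K_s$ depends only on $n\bmod m\ZZ^d$.
\end{proposition}

\begin{proof}
Let $m$ be given by Lemma \ref{lem:rigid} for $\cG(\ZZ^d,\dots,\ZZ^d)$. Suppose first that the progression $n+jh$, $0\le j<m+s$, lies in $T$. The lemma applies to $x_j=\gamma(n+jh)$, since $(n+jh+\abs\omega h)_\omega$ is a cube. It gives $\gamma(n+mh)K_s=\gamma(n)K_s$.

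Now assume only that $n$ and $n+mh$ lie in $T$, and let both have expansions of length $L$. For $0\le j<m+s$ write
\[
 n+jh+Q^Lz=[w^{(j)}]+Q^{L+1}y_j,\qquad w^{(j)}\in D^{L+1},\quad y_j\in\ZZ^d.
\]
Choose $a\in\ZZ^d$ with $a+y_j\in T$ for all $j$. As $y_0=0$, we have $a\in T$. The progression $n+jh+Q^Lz+Q^{L+1}a$ lies in $T$, so the first case and \eqref{eq:gamma} yield
\[
 \gamma(n+mh)\gamma(a)K_s=\gamma(n)\gamma(a)K_s.
\]
Since $K_s$ is normal, we may cancel $\gamma(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:monotone}, the groups $K_s$ decrease. They are finite, so their intersection $K$ equals $K_s$ for some $s$. Put $f_\str=f_K$ and $f_\uni=f-f_K$. Then (1) follows from Proposition \ref{prop:periodic}, and (2) from Proposition \ref{prop:decay}.

Suppose that $Q$ is a scalar, and let $m'$ be the largest divisor of $m$ coprime to it. If $n\equiv n'\pmod{m'}$, then $Q^jn\equiv Q^jn'\pmod m$ for large $j$. By the first identity in \eqref{eq:gamma}, we may thus replace $m$ by $m'$. Finally, $\pi$ is surjective, so every value of $f_K$ is an average of values of $f$.
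\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
Use the decomposition just constructed, with $k$ replaced by a power and $m$ coprime to $k$. We claim that $f_\str$ vanishes at every marked point $n_0$. Let $w'$ and $w''$ be the words attached to $n_0$ before \eqref{eq:factor}. For large $L$, put
\[
 S_L=\left\{[w'zvzw'']\ \middle|\ v\in D^L\right\}\cap(n_0+m\ZZ^d),\qquad N=k^{L+|w'|+|w''|+2}.
\]
The set $S_L$ is the intersection of a box in $[N]^d$ with a coset of $mk^{|w'|+1}\ZZ^d$. It has $\gg N^d$ elements, and $f_\str$ equals $f_\str(n_0)$ on all of them.

By hypothesis, the sum of $f$ over $S_L$ is $o(N^d)$. The same is true of $f_\uni$. Indeed, the Fourier transform of $1_{S_L}$ has $L^1$ norm $O(\log^dN)$, while that of $1_{[N]^d}f_\uni$ is everywhere $O(N^d\norm{f_\uni}_{U^2([N]^d)})$. This proves the claim.

Thus $f_\str$ is supported on points which avoid the digit $z$. There are $O(N^{d-c})$ of them in $[N]^d$, for some $c>0$, so trivially $\norm{f_\str}_{U^s([N]^d)}^{2^s}\ll N^{-c}$. The triangle inequality completes the proof.
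\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:popular}]
The vector $h=0$ always qualifies, so we may assume that $N>\varepsilon^{-C/d}$. The constant $C$ will be chosen last. Decompose $f=1_S$ as above, so that $0\le f_\str\le1$ and $\abs{f_\uni}\le1$. For a sequence $g$ put
\[
 \Lambda_h(g)=N^{-d}\sum_{n\in\ZZ^d}\ \prod_{i=1}^l(1_{[N]^d}\,g)(n+A_ih).
\]
Let $\ell=\lceil C_1\log(1/\varepsilon)\rceil$ for a large constant $C_1$, and let
\[
 \cH=mk^\ell\ZZ^d\cap[0,k^{-2\ell}N)^d,\qquad\text{so that}\quad\abs\cH\ge\varepsilon^{O(1)}N^d.
\]
Define $L$ by $k^L\le N<k^{L+1}$. If $C$ is large, then $L\ge2\ell$.

Fix $h\in\cH$. Suppose that $n\in[N]^d$ has the digit $z$ in a position below $\ell$ and in a position in $[L-\ell,L)$. Suppose also that each $n+A_ih$ lies in $[N]^d$ and has the same digits as $n$ from position $L-\ell$ onwards. Then $f_\str(n+A_ih)=f_\str(n)$ for all $i$. The proportion of $n$ for which these conditions fail is $O((1-k^{-d})^\ell+k^{-\ell})$, which is at most $\varepsilon/4$ if $C_1$ is large. The mean of $f_\str$ on $[N]^d$ is $\alpha+O(N^{-c})$, so convexity gives
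\begin{equation}\label{eq:main-term}
 \Lambda_h(f_\str)\ge\alpha^l-\varepsilon/4-O(N^{-c}).
\end{equation}

To compare $f$ with $f_\str$, we work in $Z=(\ZZ/\widetilde N\ZZ)^d$. Here $\widetilde N\ll N$ is a prime, large enough to prevent wrap-around and to make all the differences $A_i-A_j$ invertible. For functions $\psi,g_1,\dots,g_l$ on $Z$ bounded by $1$, we have the generalised von Neumann inequality
\[
 \Big|\EE_{n,h\in Z}\psi(h)\prod_{i=1}^lg_i(n+A_ih)\Big|\le\min_i\norm{g_i}_{U^l(Z)}.
\]
To see this for $i=1$, replace $n$ by $n+y_1-\sum_{j\ge2}A_jy_j$ and $h$ by $h+\sum_{j\ge2}y_j$, and average over $y_1,\dots,y_l\in Z$. The factor $\psi$ does not involve $y_1$, and for $j\ge2$ the factor $g_j$ does not involve $y_j$. These factors are removed by $l$ applications of the Cauchy--Schwarz inequality.

Taking $\psi=1_\cH$ and using Theorem \ref{thm:A}, we get
\[
 \EE_{h\in\cH}\Lambda_h(f)=\EE_{h\in\cH}\Lambda_h(f_\str)+O\big(\varepsilon^{-O(1)}N^{-c}\big).
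\]
By \eqref{eq:main-term}, this is at least $\alpha^l-\varepsilon/2$ when $C$ is large. As $0\le\Lambda_h(f)\le1$, we have $\Lambda_h(f)\ge\alpha^l-\varepsilon$ for at least $\varepsilon\abs\cH/2\ge\varepsilon^CN^d$ vectors $h$.
\end{proof}

\section{Box norms}\label{sec:box}

We turn to Theorem \ref{thm:B}. Throughout this section $Q$ is a scalar and $T=\ZZ^d$. Thus $\cG(\bH)$ and $K(\bH)$ are defined for every tuple of subgroups, primitive or not. For the empty tuple we put $\cP(\bH)=\ZZ^d$ and $\cG(\bH)=G$.

The uniform part is already covered by Proposition \ref{prop:decay}, and it remains to describe $\gamma$ modulo $K(\bH)$. The main point is that a repeated subgroup can be traded for a single copy of a subgroup of finite index. We write $H^{(s)}$ for $H$ repeated $s$ times.

\begin{proposition}\label{prop:collapse}
For every tuple $\bH$, every subgroup $H\le\ZZ^d$ and every $s\in\NN$, there is $m\in\NN$ such that
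\[
 K(\bH,mH)\subset K(\bH,H^{(s)}).
\]
\end{proposition}

\begin{proof}
Let $\Gamma=\cG(\bH)$. A cube along $(\bH,H^{(s)})$ is a family $(p+\omega\cdot\bh)_{\omega\in\Qs}$ of translates of a cube $p\in\cP(\bH)$, with $h_1,\dots,h_s\in H$. We may therefore regard $\cG(\bH,H^{(s)})$ as a subgroup of $\Gamma^{\Qs}$. It contains the constants and is invariant under reflections. Let $K'\le\Gamma$ and $m$ be given by Lemma \ref{lem:rigid}.

For $p\in\cP(\bH)$ and $h\in H$, the lemma applies to the elements $x_j=\gamma(p+jh)$ of $\Gamma$. It shows that
\begin{equation}\label{eq:cube-periodic}
 \gamma(p)^{-1}\gamma(p+mh)\in K'.
\end{equation}
Now let $g\in K(\bH,mH)$. By definition, there are $p\in\cP(\bH)$ and $h\in H$ such that $\gamma(p)$ is the identity of $\Gamma$ and $\gamma(p+mh)=g^{[\one]}$. By \eqref{eq:cube-periodic} we have $g^{[\one]}\in K'$, which says precisely that $g\in K(\bH,H^{(s)})$.
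\end{proof}

\begin{lemma}\label{lem:derivative}
For all subgroups $H_1,\dots,H_r$, all $h_i\in H_i$ and all $n\in\ZZ^d$, we have
\[
 \partial_{h_r}\cdots\partial_{h_1}\gamma(n)\in K(H_1,\dots,H_r).
\]
\end{lemma}

\begin{proof}
For a tuple $x$ indexed by $\{0,1\}^r$, let $\sigma_jx$ be the tuple whose entry at $\omega$ is the entry of $x$ at the vertex obtained from $\omega$ by setting $\omega_j=0$. On cubes, $\sigma_j$ replaces $h_j$ by $0$. Hence the group $\cG(H_1,\dots,H_r)$ is preserved by $\sigma_j$, and so also by the operation $x\mapsto(\sigma_jx)^{-1}x$.

Start from $x=(\gamma(n+\omega\cdot\bh))_\omega$ and apply these operations for $j=1,\dots,r$ in order. By induction, after $j$ steps the entry at $\omega$ is
\[
 \partial_{h_j}\cdots\partial_{h_1}\gamma\Big(n+\sum_{i>j}\omega_ih_i\Big)
\]
if $\omega_1=\dots=\omega_j=1$, and is $e$ otherwise. The case $j=r$ is the assertion.
\end{proof}

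\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:monotone}, the groups $K(H_1^{(s)},\dots,H_r^{(s)})$ decrease with $s$. Fix $s$ at which they have stabilised, and call the stable group $K$. Again by \eqref{eq:monotone}, we have $K\subset K(\bH)$ for every tuple $\bH$ with entries among $H_1,\dots,H_r$. Put $f_\str=f_K$ and $f_\uni=f-f_K$. Then (2) follows from Proposition \ref{prop:decay}.

Apply Proposition \ref{prop:collapse} to $H_1,\dots,H_r$ in turn. We obtain $m_1,\dots,m_r\in\NN$ with
\[
 K\supset K(m_1H_1,H_2^{(s)},\dots,H_r^{(s)})\supset\dots\supset K(m_1H_1,\dots,m_rH_r).
\]
Let $m=m_1\cdots m_r$, and let $b(n)=\gamma(n)K\in G/K$. Lemma \ref{lem:derivative}, applied to the subgroups $m_iH_i$, shows that $b$ satisfies \eqref{eq:pde}. Together with \eqref{eq:fK}, this gives (1).

For (3), assume that the sum of the $H_i$ is direct, and let $V_i$ be the rational span of $H_i$. Choose linear maps $\tau_i\colon\QQ^d\to V_i$ such that $\tau_i$ is the identity on $V_i$ and vanishes on $V_j$ for $j\ne i$. Let $\eta_i(n)\in mH_i$ be obtained by expressing $\tau_i(n)$ in a fixed basis of $mH_i$ and rounding the coordinates down. For $v\in mH_i$ we then have $\eta_i(n+v)=\eta_i(n)+v$, and $\eta_j(n+v)=\eta_j(n)$ for $j\neq i$. It follows that the map
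\[
 P_\omega(n)=n-\sum_{j=1}^r\omega_j\eta_j(n)\qquad(\omega\in\{0,1\}^r)
\]
is invariant under $mH_i$ whenever $\omega_i=1$. So the same is true of
\[
 b_i(n):=\big(b(P_\omega(n))\big)_{\omega\,:\,\omega_i=1}.
\]

The expression $\partial_{h_r}\cdots\partial_{h_1}b(n)$ is a product in which each $b(n+\omega\cdot\bh)$ occurs exactly once, with exponent $\pm1$. Hence \eqref{eq:pde} can be solved for $b(n)$. Taking $h_i=-\eta_i(n)$, we express $b(n)$ as a fixed function of the values $b(P_\omega(n))$ with $\omega\ne0$, and thus of $b_1(n),\dots,b_r(n)$.

It remains to check that the $b_i$ are automatic. For a suitable $q\in\NN$, the map $P_\omega$ is affine with rational coefficients on each coset of $q\ZZ^d$. Its graph is therefore a finite union of sets defined by congruences and linear equations. In a scalar base, such conditions are checked digit by digit with bounded carries, so the graph is recognised by a finite automaton. Regular languages are closed under intersection, projection and removal of final zeros, so $b\circ P_\omega$ is automatic.
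\end{proof}

\section{Closing remarks}

The sequences $b$ in Theorem \ref{thm:B} are genuine obstructions to uniformity. By \eqref{eq:pde}, the value of $b$ at one vertex of a cube along $(mH_1,\dots,mH_r)$ is determined by its values at the others. So any function of $b$ is a finite linear combination of dual functions for the corresponding box norm.

We have not tried to optimise the exponents $c$. Those given by Proposition \ref{prop:decay} are small, because the argument waits for one particular block of digits to appear.

Our description of the structured part is less explicit when the subgroups are dependent, as happens for the directions $(1,0)$, $(0,1)$ and $(1,1)$ in the plane. Parts (1) and (2) of Theorem \ref{thm:B} still hold, but the maps $\tau_i$ used for part (3) no longer exist, and we have not solved equation \eqref{eq:pde} in this case. Over the circle group, dependent directions admit solutions such as $\exp(2\pi i\theta xy)$. Polynomial phases with finitely many values are periodic, however, and we expect that nothing new appears for automatic sequences.

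\begin{conjecture*}
For a suitable $m$, part (3) of Theorem \ref{thm:B} holds for arbitrary primitive subgroups $H_1,\dots,H_r$.
\end{conjecture*}

\end{document}
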